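\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[authoryear]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\roman*),leftmargin=*,itemsep=3pt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\T}{\top}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}}

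\title{A Short Proof of the Sharp Asymptotics of Maximum Likelihood
for Noisy Mat\'ern Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Gaussian process with a Mat\'ern kernel is usually fitted by maximizing the
Gaussian likelihood over variance, range, smoothness and nugget together.
Qaqish, Banerjee and Li recently determined the fixed-domain behavior of this
estimator in every dimension, for irregular designs and sub-Gaussian errors.
We give a much shorter, self-contained proof of their main theorem, with the
same hypotheses and all of its conclusions. A single separation inequality,
proved with finite differences, yields both the information lower bound and a
nearly sharp localization of every global maximizer. On the resulting set the
likelihood is a quadratic plus a function of the range alone, up to a
polynomially small error. The limit law, the tail bound and the convergence of
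moments are read off from this expansion.
\end{abstract}

\tableofcontents

\section{Introduction}

Gaussian processes (GPs) are a standard model for functions observed with
noise, and the Mat\'ern family is their most common kernel in spatial
statistics \citep{stein}. Its parameters are a variance, a lengthscale and a
smoothness. Together with the error variance, or nugget, they are normally
estimated by maximum likelihood. When the observations fill a fixed bounded
region, these parameters are learned at different speeds, and in low dimension
the lengthscale is not learned at all.

\citet[Theorem~3.1]{qbl} gave a complete description of the joint maximum
likelihood estimator (MLE) in this regime. In suitable coordinates it is
asymptotically linear and normal, has nearly Gaussian tails, and converges in
moments. Their proof draws on more than twenty lemmas. It uses localized
Fourier coefficients twice, once through quadrature to prove consistency and
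once through optimal prediction and a Sobolev sampling inequality to bound the
information from below. It then needs Hellinger affinities adapted to
non-Gaussian errors, an Ibragimov--Has'minskii maximal inequality, and uniform
control of the Hessian and of the score along the range.

This paper proves the same theorem without those tools. Three changes account
for the saving.
\begin{enumerate}
\item One deterministic inequality bounds the normalized parameter error by a
distance between covariance matrices. It applies to all candidate parameters,
so it gives consistency. It has the right order near the truth, so
differentiating it gives the information bound.
\item The inequality is sharp enough to place the MLE in a set on which the
quadratic approximation is already accurate. No intermediate localization is
needed, and a union bound over a grid replaces the maximal inequality.
\item Remainders are measured in Schatten norms. H\"older's inequality then
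isolates the effect of the range in one random function, and the cases
$d\le3$, $d=4$ and $d\ge5$ share one argument.
\end{enumerate}
Beyond textbook facts, the only result we quote is the Hanson--Wright
inequality.

Section~\ref{sec:back} describes the model and earlier work.
Section~\ref{sec:theory} states the theorem and outlines the proof, and
Section~\ref{sec:disc} comments on its scope. The proofs are in the Appendix.

\section{Background and related work}\label{sec:back}

\subsection{Background}

Let $\Omega\subset\R^d$ be bounded. For
$\theta=(\eta,\nu,a,t)\in\R\times(0,\infty)^3$, let $F$ be the centered GP with
\[
 \Cov\{F(x),F(x')\}=\int f_\theta(\omega)e^{2\pi i\omega^\T(x-x')}\,d\omega,
 \qquad
 f_\theta(\omega)=e^\eta(a+4\pi^2\|\omega\|^2)^{-\beta},
\]
where $\beta=\nu+d/2$. This is the Mat\'ern process with smoothness $\nu$ and
lengthscale $a^{-1/2}$. We call $\eta$ the amplitude and $a$ the range
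parameter. The data are
\[
 Y_i=F(x_i)+\sqrt t\,\xi_i,\qquad i=1,\dots,n.
\]
The sites $x_i\in\Omega$ may depend on $n$ and may repeat. The errors $\xi_i$
are iid with law $P$, and the field, errors and sites are independent. Given
the sites, $Y$ has covariance $\Sigma_\theta=S_\theta+tI$, where $S_\theta$ is
the covariance of $(F(x_i))_{i\le n}$. Whatever $P$ is, the estimator maximizes
\[
 \ell_n(\theta)=-\tfrac12\log\det\Sigma_\theta-\tfrac12Y^\T\Sigma_\theta^{-1}Y .
\]

\subsection{Related work on Mat\'ern parameter inference}

The range cannot be estimated consistently for $d\le3$ \citep{zhang}. It is
identifiable for $d\ge5$ \citep{anderes} and for $d=4$ \citep{pillai}. With the
smoothness known, limit laws for the MLE were obtained by \citet{kaufman}
without noise, and by \citet{chen} and \citet{tang} with noise on special
designs. Estimating scale and smoothness together requires a non-diagonal
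normalization, as \citet{brouste} found for fractional Gaussian noise.
\citet{simas} treat this problem for noiseless fields on grids.
\citet{castruccio} proves efficiency of the MLE for a wide class of spectral
densities, including the noisy Mat\'ern model. His errors are Gaussian, and the
fourth-cumulant correction and tail bound below are not among the results
stated in his main text. We have not examined his supplementary proofs.

The closest work is \citet{qbl}. The theorem and its coordinates are theirs,
as is the overall plan of localizing, expanding and comparing maximizers. We
also reuse, with proofs, several of their steps: the multiplier notation and
the bound on one frequency in Lemma~\ref{lem:schatten}; the covariance formula
and the grid argument in Lemma~\ref{lem:quad}; the use of three scales and of
averages over disjoint groups of sites in Lemma~\ref{lem:sep}; and the cell
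argument for the diagonal terms in Lemma~\ref{lem:info}. The bound on one
frequency is a ridge leverage estimate of the kind studied by \citet{avron}.

The statistics behind Lemma~\ref{lem:sep} are higher-order quadratic
variations \citep{istas,anderes}. They were adapted to irregular sites by
\citet{loh} and to noisy data by \citet{lohsun} and \citet{lisunzhu}.
Multiplying two estimates with independent noise, to remove its bias, is a
familiar device. The Schatten bound is an instance of the inequality of
\citet{berezin} and \citet{lieb}. The central limit theorem for quadratic forms
is classical \citep{dejong}, and we prove the version we need by Lindeberg
replacement, in the manner of \citet{rotar}.

\section{Theory}\label{sec:theory}

\subsection{Model and assumptions}

Put $\vartheta=(\eta,\nu,t)$ if $d\le3$ and $\vartheta=\theta$ if $d\ge4$. The
following assumptions are those of \citet[Theorem~3.1]{qbl}.

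\begin{assumption}[Parameter space]\label{as:par}
The optimization set $\Theta\subset\R\times(0,\infty)^3$ and the set of truths
$\mathcal K\subset\Theta$ are compact. If $d\ge4$, then $\mathcal K$ lies in the
interior of $\Theta$. If $d\le3$, the $\vartheta$-projection of $\mathcal K$ has
an open neighborhood $\mathcal U$ on which
$I(\vartheta)=\{a:(\vartheta,a)\in\Theta\}$ is a nondegenerate interval whose
endpoints are Lipschitz in $\vartheta$.
\end{assumption}

\begin{assumption}[Sampling]\label{as:des}
For a fixed cube $Q\subset\Omega$, one of the following holds. The sites are
deterministic and, for large $n$, each point of $Q$ is within $Cn^{-1/d}$ of a
site. Or the sites are iid, with a density bounded away from zero on $Q$.
\end{assumption}

\begin{assumption}[Errors]\label{as:err}
The law $P$ belongs to a class $\mathcal P$ on which $\E\xi=0$, $\E\xi^2=1$,
$\E e^{\xi^2/K_\varepsilon^2}\le2$ and $\E\xi^4-1\ge v_*$, for fixed
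$K_\varepsilon<\infty$ and $v_*>0$.
\end{assumption}

\subsection{MLE asymptotics}

A subscript $0$ refers to the truth $\theta_0$. Set
\[
 R_n=n^{1/(2\nu_0+d)},\qquad r_n=R_n^{d/2},\qquad
 b_n=\begin{cases}\sqrt{\log n},&d=4,\\ R_n^{(d-4)/2},&d\ge5.\end{cases}
\]
With $v=\nu-\nu_0$ and $u=\eta-\eta_0-2v\log R_n$, the normalized error is
\[
 h(\theta)=(h_u,h_v,h_a,h_t)^\T
 =\bigl(r_nu,\ r_nv,\ b_n(a-a_0),\ \sqrt n(t-t_0)\bigr)^\T,
\]
where $h_a$ is omitted if $d\le3$. Thus $\vartheta=\vartheta_0+E_nh$ for an
invertible matrix $E_n$. The coordinates other than $h_t$ are the signal
coordinates. With derivatives taken at $\theta_0$, and $a=a_0$ held fixed if
$d\le3$, define
\[
 \Delta_n=\nabla_h\ell_n,\qquad
 [J_n]_{jk}=\tfrac12\tr\bigl(\Sigma_0^{-1}\partial_{h_j}\Sigma\,
                     \Sigma_0^{-1}\partial_{h_k}\Sigma\bigr),
\]
\[
 K_n=\Cov(\Delta_n\mid x_1,\dots,x_n),\qquad V_n=J_n^{-1}K_nJ_n^{-1}.
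\]
Let $e_t$ be the last coordinate vector and $Z$ a standard normal vector.

\begin{theorem}[\citealp{qbl}]\label{thm}
Suppose Assumptions~\ref{as:par}--\ref{as:err} hold. Let $\widehat\theta_n$ be
any measurable maximizer of $\ell_n$ over $\Theta$, and put
$\widehat h_n=h(\widehat\theta_n)$ and $\kappa_4=t_0^2(\E\xi^4-3)$. The
following hold for large $n$, uniformly in $\theta_0\in\mathcal K$ and
$P\in\mathcal P$.
\begin{enumerate}
\item \textbf{Linearization and limit law.} We have
$cI\preceq J_n,K_n,V_n\preceq CI$ and
\[
 \widehat h_n=J_n^{-1}\Delta_n+o_\PP(1),\qquad
 K_n^{-1/2}\Delta_n\Rightarrow Z,\qquad
 V_n^{-1/2}\widehat h_n\Rightarrow Z,
\]
with weak convergence in the bounded Lipschitz metric.
\item \textbf{Form of the covariance.} If $J_{n,\mathrm{sig}}$ is the signal
block of $J_n$, then
\[
 V_n=J_n^{-1}+\kappa_4e_te_t^\T+o(1)
 =\begin{pmatrix}J_{n,\mathrm{sig}}^{-1}&0\\0&t_0^2(\E\xi^4-1)\end{pmatrix}+o(1).
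\]
If $d=4$, then also
$J_{n,\mathrm{sig}}^{-1}=\operatorname{diag}(J_{n,(u,v)}^{-1},J_{n,aa}^{-1})+o(1)$.
\item \textbf{Tails and moments.} There are $c,C,\delta>0$ with
\begin{equation}\label{eq:tail}
 \PP(\|\widehat h_n\|>H)\le Ce^{-cH^2}+Ce^{-cn^\delta},\qquad H\ge0.
\end{equation}
For $\lambda>0$ and $0<\alpha<\min(2,2\delta)$, the expectation
$\E\exp(\lambda\|\widehat h_n\|^\alpha)$ is bounded. If $\varphi$ is continuous
and $|\varphi(x)|\le C_\varphi e^{\lambda\|x\|^\alpha}$, then
\begin{equation}\label{eq:mom}
 \E\varphi(\widehat h_n)-\E\varphi(V_n^{1/2}Z)\to0,\qquad
 \E\varphi(V_n^{-1/2}\widehat h_n)\to\E\varphi(Z).
\end{equation}
In particular $\E\widehat h_n\to0$ and $\E\widehat h_n\widehat h_n^\T-V_n\to0$.
\item \textbf{Random sites.} On one event of probability one, (i)--(iii) hold
eventually given the sites, with deterministic constants. Under the joint law
of sites and responses, the three displayed relations in (i), the tail and
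moment bounds, and the second limit in \eqref{eq:mom} remain true. Here
$J_n^{-1}\Delta_n$, $K_n^{-1/2}\Delta_n$ and $V_n^{-1/2}\widehat h_n$ are set to
zero when $J_n$ is singular.
\end{enumerate}
\end{theorem}

\subsection{Proof outline}

The proof is organized around the distance
\begin{equation}\label{eq:rho}
 \rho(\theta)=\bigl\|\bar\Sigma^{-1/2}(\Sigma_\theta-\Sigma_0)
                     \bar\Sigma^{-1/2}\bigr\|_{\mathrm F},
 \qquad \bar\Sigma=\Sigma_\theta+\Sigma_0 .
\end{equation}
Cut $Q$ into about $R^d$ cells of side $1/R$. In each cell, form two high-order
differences of the data from disjoint sets of sites. Their product has mean
$e^\eta R^{-2\nu}\Phi(\nu,a/R^2)$ for a well-behaved function $\Phi$, and the
nugget does not appear. Summing over cells shows that the relative change in
this mean is at most $C\rho R^{-d/2}$. Three values of $R$ comparable to $R_n$
then give
\[
 r_n\bigl(|u|+|v|+R_n^{-2}|a-a_0|\bigr)\le C\rho(\theta)
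 \qquad\text{whenever }\rho(\theta)\le cr_n.
\]
Near the truth, $2\rho^2$ is approximately $h^\T J_nh$, so this also bounds the
information from below.

With overwhelming probability, a parameter that fits as well as the truth has
$\rho\le n^\epsilon\log n$, up to a constant, for a small $\epsilon$. It
therefore lies in a set on which
\[
 \ell_n(\theta)-\ell_n(\theta_0)
 =\Delta_n^\T h-\tfrac12h^\T J_nh+\Psi(a)+O(n^{-4\epsilon}).
\]
The function $\Psi$ is bounded and equicontinuous in probability, and is zero
if $d\ge5$. The theorem follows from this formula and standard properties of
the quadratic forms $\Delta_n$.

\section{Discussion}\label{sec:disc}

The argument uses the design only through a lower bound on the number of sites
in small cubes, which is why deterministic and random sites need no separate
treatment. It also shows that, for $d=4$, the normalized information between
the range and the other signal coordinates is $O\{(\log n)^{-1/2}\}$. We have
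made no attempt to optimize $\delta$.

\citet{qbl} go on to prove minimax lower bounds, results in other
parameterizations, consistency under weaker coverage, and the validity of Wald
intervals. Those results need further arguments, which we do not revisit.

\section*{Disclosure on generative AI}

The proof and the text were produced by an AI system (Claude, Anthropic). They
have not been refereed or formally verified.

\appendix
\section*{Appendix}

Appendix~\ref{app:lem} fixes notation and lists eight lemmas.
Appendix~\ref{app:thm} deduces the theorem from them. Appendix~\ref{app:pf}
proves the lemmas in order, each using only earlier ones.

\section{Lemmas}\label{app:lem}

\subsection{Notation for the proofs}

\step{Constants.}
Choose a compact box
\[
 \cR=[\eta_-,\eta_+]\times[\nu_-,\nu_+]\times[a_-,a_+]\times[t_-,t_+]
 \subset\R\times(0,\infty)^3
\]
with $\Theta$ in its interior, and fix
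\[
 \epsilon=\frac1{100(2\nu_++d)},\qquad \frac1{2\nu_-+d}<\gamma<\frac1d .
\]
By isotropy we may take $Q=[0,L]^d$, and all subcubes are axis-parallel. The
sites are held fixed unless we say otherwise, and $n$ is large. Constants
$c,C$, thresholds for $n$, and $o(1)$ terms are uniform in $\theta_0$, in $P$,
and in the designs allowed by the statement at hand. We drop $n$ from
$\widehat\theta_n,\widehat h_n,\Delta_n,J_n,K_n,V_n$.

\step{Standard inequalities.}
Write $s_1(A)\ge s_2(A)\ge\cdots$ for singular values and $\|A\|_p$ for their
$\ell^p$ norm. Thus $\|A\|_2$ is the Frobenius norm, $\|A\|_\infty$ is the
operator norm, and $\|A\|_p$ is nonincreasing in $p$. We use the following.
\begin{itemize}
\item H\"older's inequality $\|AB\|_p\le\|A\|_{p_1}\|B\|_{p_2}$ for
$1/p=1/p_1+1/p_2$, and von Neumann's inequality
$|\tr AB|\le\sum_is_i(A)s_i(B)$ \citep{bhatia}.
\item Hardy's inequality
$\sum_j(j^{-1}\sum_{i\le j}s_i)^2\le4\sum_is_i^2$ for $s_i\ge0$
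\citep[Theorem~326]{hlp}.
\item The Hanson--Wright inequality \citep[Theorem~1.1]{rv}. If $\zeta$ has
independent centered coordinates with sub-Gaussian norm at most $k$, then for
every square matrix $H$ and $x\ge0$,
\[
 \PP\{|\zeta^\T H\zeta-\E\zeta^\T H\zeta|>x\}
 \le2\exp\Bigl\{-c\min\Bigl(\frac{x^2}{k^4\|H\|_2^2},
                            \frac{x}{k^2\|H\|_\infty}\Bigr)\Bigr\}.
\]
\end{itemize}

\step{The whitened criterion.}
Put $X=\Sigma_0^{-1/2}Y$, $M(\theta)=\Sigma_0^{-1/2}\Sigma_\theta\Sigma_0^{-1/2}$
and $\cQ(A)=X^\T AX-\tr A$. Then
$\ell_n(\theta)-\ell_n(\theta_0)=\cL(M(\theta))$, where
\[
 \cL(M)=-\tfrac12\log\det M-\tfrac12X^\T(M^{-1}-I)X.
\]
Along a smooth path of positive definite matrices,
\begin{equation}\label{eq:path}
 \frac{d}{ds}\cL(M)=\tfrac12\cQ(M^{-1}\dot MM^{-1})
 -\tfrac12\tr\{M^{-1}\dot MM^{-1}(M-I)\}.
\end{equation}
The entries of $S_\theta$ and their first derivatives are bounded on $\cR$.
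Hence $t_-I\preceq\Sigma_\theta\preceq CnI$, and $\theta\mapsto M(\theta)^{-1}$
is $Cn^2$-Lipschitz in $\|\cdot\|_2$. Since $r_n\log n=o(\sqrt n)$, the map $h$
is $C\sqrt n$-Lipschitz and $\|h\|\le C\sqrt n$ on $\cR$. Also $E_n\to0$.

\step{Multipliers.}
Let $\mathbf e_\omega=(e^{2\pi i\omega^\T x_j})_{j\le n}$ and
$z_\omega=f_0(\omega)^{1/2}\Sigma_0^{-1/2}\mathbf e_\omega$. For real even $q$,
define a real symmetric matrix and a measure by
\[
 \cB(q)=\int q(\omega)z_\omega z_\omega^*\,d\omega,\qquad
 \mu(d\omega)=\|z_\omega\|^2\,d\omega .
\]
The map $\cB$ preserves order, and $\Pi=\cB(1)=I-t_0\Sigma_0^{-1}$ satisfies
$0\preceq\Pi\preceq I$. Set
\[
 m_a=a+4\pi^2\|\omega\|^2,\quad m_0=m_{a_0},\quad
 q_a=(m_0/m_a)^{\beta_0},\quad g_a=\log(R_n^2/m_a).
\]
Then $f_\theta/f_0=q_ae^{u+vg_a}$, so
\begin{equation}\label{eq:M}
 M(\theta)=I+\cB(q_ae^{u+vg_a}-1)+(t-t_0)\Sigma_0^{-1}.
\end{equation}
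The derivatives $B_j=\partial_{h_j}M$ at the truth are
\[
 B_u=\frac{\cB(1)}{r_n},\qquad B_v=\frac{\cB(g_{a_0})}{r_n},\qquad
 B_a=-\frac{\beta_0\cB(1/m_0)}{b_n},\qquad B_t=\frac{\Sigma_0^{-1}}{\sqrt n}.
\]
With $B(h)=\sum_jh_jB_j$, we have $\Delta^\T h=\frac12\cQ(B(h))$ and
$h^\T Jh=\frac12\|B(h)\|_2^2$.

\step{Fast coordinates.}
The rate $\varrho_j$ of $h_u,h_v,h_a,h_t$ is $r_n,r_n,b_n,\sqrt n$,
respectively. Call every coordinate of $h$ \emph{fast}, except $h_a$ when
$d=4$. Fast rates are at least $R_n^{1/2}\ge n^{50\epsilon}$. Let $\bar h$ be
$h$ with $h_a$ replaced by zero if $d=4$, and $\bar h=h$ otherwise. Define
\[
 \cN=\{\theta\in\cR:\|\bar h(\theta)\|\le n^{2\epsilon}\},
\]
\[
 D(a)=\begin{cases}\cB(q_a-1),&d\le4,\\0,&d\ge5,\end{cases}\qquad
 T=\begin{cases}D'(a_0)=b_nB_a,&d=4,\\0,&d\ne4.\end{cases}
\]
In every dimension, $B(h)=B(\bar h)+(a-a_0)T$.

\subsection{Probabilistic and spectral tools}

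Both sampling schemes reduce to one counting property. Call a design
\emph{regular} if each subcube of $Q$ of side $\ell\ge n^{-\gamma}$ contains at
least $c_0n\ell^d$ sites, counted with multiplicity.

\begin{lemma}[Site counts]\label{lem:design}
For a suitable $c_0>0$, the deterministic designs of Assumption~\ref{as:des}
are regular for large $n$. The random designs are regular with probability at
least $1-Ce^{-cn^{1-\gamma d}}$.
\end{lemma}

The next lemma contains all that we need to know about the responses.

\begin{lemma}[Quadratic forms]\label{lem:quad}
The following hold for any design and deterministic symmetric matrices.
\begin{enumerate}
\item We have $\Var\cQ(A)\asymp\|A\|_2^2$. With
$y_i=\sqrt{t_0}\,\Sigma_0^{-1/2}e_i$,
\[
 \Cov\{\cQ(A),\cQ(A')\}=2\tr(AA')
 +(\E\xi^4-3)\sum_i(y_i^\T Ay_i)(y_i^\T A'y_i).
\]
\item $\PP\{|\cQ(A)|>x\}\le2\exp\{-c\min(x^2/\|A\|_2^2,\,x/\|A\|_\infty)\}$.
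Hence $\|\cQ(A)\|_{L^p(\PP)}\le Cp\|A\|_2$ for $p\ge1$.
\item Let $\theta\mapsto A(\theta)$ be $n^\kappa$-Lipschitz on $\cR$ in
$\|\cdot\|_2$, with $\kappa$ fixed. With probability at least
$1-Ce^{-cn^\epsilon}$,
\[
 |\cQ(A(\theta))|\le n^\epsilon\|A(\theta)\|_2+n^{-1}
 \qquad\text{for all }\theta\in\cR.
\]
\item If $\Var\cQ(A_n)=1$ and $\|A_n\|_\infty\to0$, then
$\cQ(A_n)\Rightarrow N(0,1)$.
\end{enumerate}
\end{lemma}

Upper bounds for covariance perturbations reduce to scalar integrals. Put
\[
 G(\omega)=\bigl(\|\omega\|/R_n+R_n/\|\omega\|\bigr)^\tau,\qquad
 \tau=\min(\nu_-,1/2)/4 .
\]

\begin{lemma}[Schatten bounds]\label{lem:schatten}
For any design and $1\le p<\infty$, we have
$\|\cB(q)\|_p\le\|q\|_{L^p(\mu)}$. Moreover,
\[
 \mu(\R^d)\le\int G^4\,d\mu\le Cr_n^2,\qquad
 \int m_0^{-p}\,d\mu\le C_p
 \begin{cases}1,&d<2p,\\ \log n,&d=2p,\\ R_n^{d-2p},&d>2p.\end{cases}
\]
\end{lemma}

\begin{lemma}[Linearization of the covariance]\label{lem:lin}
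The following hold for any design.
\begin{enumerate}
\item For each coordinate, $\|B_j\|_2\le C$ and
$\|B_j\|_{5/2}\le C\varrho_j^{-1/5}$. The multiplier of a signal coordinate has
$L^2(\mu)$ norm at most $C$. If $d\ge4$, then $\|B_a\|_\infty\le C/b_n$.
\item On $[a_-,a_+]$ we have $I+D\succeq cI$, $\|D\|_2\le C\sqrt{\log n}$, and
\[
 \|D\|_{5/2}+\|D'\|_{5/2}+\|D'-T\|_{5/3}+\|D-(a-a_0)T\|_{5/3}\le C.
\]
\item On $\cN$ we have $\|M(\theta)-I-D(a)-B(\bar h)\|_2\le Cn^{-8\epsilon}$.
\end{enumerate}
\end{lemma}

\subsection{Separation and information}

All lower bounds come from the next lemma. Recall $\rho$ from \eqref{eq:rho}.

\begin{lemma}[Separation]\label{lem:sep}
For a regular design, every $\theta\in\cR$ with $\rho(\theta)\le cr_n$
satisfies
\begin{equation}\label{eq:sep}
 r_n\bigl(|u|+|v|+R_n^{-2}|a-a_0|\bigr)\le C\rho(\theta).
\end{equation}
If $d=4$, then in addition $\|B_a\|_2\ge c$.
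\end{lemma}

\begin{lemma}[Information and score covariance]\label{lem:info}
For any design, $cJ\preceq K\preceq CJ$ and $J\preceq CI$. For a regular
design, $J\succeq cI$ and Theorem~\ref{thm}(ii) holds.
\end{lemma}

\subsection{Localization and expansion of the likelihood}

\begin{lemma}[Localization]\label{lem:loc}
For a regular design, with probability at least $1-Ce^{-cn^\epsilon}$, every
$\theta\in\cR$ with $\ell_n(\theta)\ge\ell_n(\theta_0)$ belongs to $\cN$.
\end{lemma}

\begin{lemma}[Quadratic expansion]\label{lem:exp}
For any design there are a random function $\Psi$ on $[a_-,a_+]$ and a random
variable $\cW$ with
\[
 \Psi(a_0)=0,\qquad |\Psi(a)-\Psi(a')|\le\cW|a-a'|^{1/2},\qquad
 \PP(\cW>x)\le Ce^{-cx},
\]
such that, with probability at least $1-Ce^{-cn^\epsilon}$,
\begin{equation}\label{eq:exp}
 \sup_{\theta\in\cN}\bigl|\ell_n(\theta)-\ell_n(\theta_0)
 -\Delta^\T h+\tfrac12h^\T Jh-\Psi(a)\bigr|\le Cn^{-4\epsilon}.
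\end{equation}
\end{lemma}

\section{Proof of Theorem~\ref{thm}}\label{app:thm}

In Steps 1--4 the design is regular. Lemma~\ref{lem:info} gives the matrix
bounds in (i) and all of (ii). Let $\mathcal E$ be the event on which the
conclusions of Lemmas~\ref{lem:loc} and~\ref{lem:exp} hold, and put
$\delta=\min(\epsilon,1-\gamma d)<1$. Then
$\PP(\mathcal E^c)\le Ce^{-cn^\delta}$, and $\widehat\theta\in\cN$ on
$\mathcal E$. To prove a uniform limit it is enough to prove it along an
arbitrary sequence of truths, error laws and regular designs, and we do so.

\step{1. The tail bound.}
Since $\ell_n(\widehat\theta)\ge\ell_n(\theta_0)$, \eqref{eq:exp} gives on
$\mathcal E$
\[
 c\|\widehat h\|^2\le\sum_j|\Delta_j\widehat h_j|+C\cW+1 .
\]
Suppose $\|\widehat h\|>H$, where $H$ exceeds a large constant. Then either
$\cW\ge cH^2$, which has probability at most $Ce^{-cH^2}$, or
$|\Delta_j\widehat h_j|\ge c\|\widehat h\|^2$ for some $j$.

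By Lemma~\ref{lem:lin}(i), $|\widehat h_j|\,\|B_j\|_\infty\le C$ on
$\mathcal E$. For a fast coordinate the product is at most
$Cn^{2\epsilon-10\epsilon}$, and for the range at $d=4$ we use
$|\widehat h_a|\le Cb_n$. The second alternative therefore forces
\[
 |\Delta_j|\ge c\max\bigl(H,\ H^2\|B_j\|_\infty\bigr).
\]
As $\Delta_j=\frac12\cQ(B_j)$ and $\|B_j\|_2\le C$, Lemma~\ref{lem:quad}(ii)
bounds the probability of this by $2e^{-cH^2}$. This proves \eqref{eq:tail};
bounded $H$ is covered by enlarging $C$. In particular $\widehat h=O_\PP(1)$.

\step{2. Comparison with the maximizer of the quadratic.}
Let $h^*=J^{-1}\Delta$. It is $O_\PP(1)$ because $\E\|h^*\|^2=\tr V\le C$. Put
$\vartheta^*=\vartheta_0+E_nh^*$. Both $\vartheta^*-\vartheta_0$ and
$\widehat\vartheta-\vartheta_0$ are $o_\PP(1)$. If $d\ge4$, take
$\theta^*=\vartheta^*$. If $d\le3$, take $\theta^*=(\vartheta^*,a^*)$, where
$a^*$ is the point of $I(\vartheta^*)$ nearest to $\widehat a$; this is defined
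once $\vartheta^*\in\mathcal U$.

By Assumption~\ref{as:par}, in both cases $\theta^*\in\Theta\cap\cN$ with
probability tending to one, and $a^*-\widehat a=o_\PP(1)$. For $d\le3$ the last
claim follows from $\widehat a\in I(\widehat\vartheta)$ and the Lipschitz
endpoints. Now apply \eqref{eq:exp} to both sides of
$\ell_n(\widehat\theta)\ge\ell_n(\theta^*)$ and complete the square:
\[
 \tfrac12(\widehat h-h^*)^\T J(\widehat h-h^*)
 \le\cW|\widehat a-a^*|^{1/2}+Cn^{-4\epsilon}=o_\PP(1).
\]
Hence $\widehat h=J^{-1}\Delta+o_\PP(1)$.

\step{3. Normal limits.}
For a unit vector $x$, each of $x^\T K^{-1/2}\Delta$ and
$x^\T V^{-1/2}J^{-1}\Delta$ has variance one and equals $\frac12\cQ(B(k))$ for
some $\|k\|\le C$. Lemma~\ref{lem:lin}(i) gives $\|B(k)\|_\infty\to0$.
Lemma~\ref{lem:quad}(iv), the Cram\'er--Wold device and Step~2 complete (i).

\step{4. Moments.}
Because $\|\widehat h\|\le C\sqrt n$ always, \eqref{eq:tail} implies
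$\PP(\|\widehat h\|>H)\le Ce^{-cH^{2\delta}}$ for all $H$. So
$\E\exp(\lambda\|\widehat h\|^\alpha)$ is bounded for every $\lambda>0$ and
$\alpha<2\delta$. Since $V\asymp I$, the variables $\varphi(\widehat h)$,
$\varphi(V^{-1/2}\widehat h)$ and $\varphi(V^{1/2}Z)$ are uniformly integrable.
Every subsequence has a further subsequence along which $V$ converges, and
there \eqref{eq:mom} follows from Step~3. This proves (iii).

\step{5. Random sites.}
By Lemma~\ref{lem:design} and the Borel--Cantelli lemma, the design is almost
surely regular for large $n$. This event does not involve $\theta_0$ or $P$, so
the conditional statements follow.

Irregular designs have probability at most $Ce^{-cn^\delta}$. Averaging over
the sites therefore preserves the three relations in (i) and the bound
\eqref{eq:tail}. The moment bound follows from \eqref{eq:tail} as in Step~4.
Finally, for any design with $J$ invertible, Lemma~\ref{lem:info} gives
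$V^{-1}=JK^{-1}J\preceq CJ\preceq CI$. Thus
$\|V^{-1/2}\widehat h\|\le C\|\widehat h\|$ for every design, and uniform
integrability gives the second limit in \eqref{eq:mom}.\qed

\section{Proofs of the lemmas}\label{app:pf}

\subsection{Proof of Lemma~\ref{lem:design}}

For deterministic sites, each open subcube of side $\ell_0=3Cn^{-1/d}$ contains
a site. A cube of side $\ell\ge n^{-\gamma}$ contains
$\lfloor\ell/\ell_0\rfloor^d\ge cn\ell^d$ disjoint such subcubes.

For iid sites, partition $Q$ into equal cells of side
$\ell_0\in[n^{-\gamma}/8,n^{-\gamma}/4]$. Each count is binomial with mean at
least $cn\ell_0^d$. By the Chernoff bound and a union bound, all counts exceed
half their means except with probability $Cn^{\gamma d}e^{-cn^{1-\gamma d}}$. A
subcube of side $\ell\ge n^{-\gamma}$ contains at least $(\ell/2\ell_0)^d$
cells.\qed

\subsection{Proof of Lemma~\ref{lem:quad}}

Write $X=O\zeta$, where $O=\Sigma_0^{-1/2}(S_0^{1/2},\sqrt{t_0}I)$ and $\zeta$
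consists of $n$ independent standard normals followed by $\xi_1,\dots,\xi_n$.
Since $OO^\T=I$, the matrix $H=O^\T AO$ has the same nonzero eigenvalues as
$A$. Hence
\begin{equation}\label{eq:H}
 \cQ(A)=\sum_kH_{kk}(\zeta_k^2-1)+2\sum_{j<k}H_{jk}\zeta_j\zeta_k .
\end{equation}

\step{Parts (i) and (ii).}
The terms in \eqref{eq:H} are uncorrelated, and
$\min(2,v_*)\le\Var\zeta_k^2\le C$. The last $n$ columns of $O$ are the $y_i$,
and the first $n$ coordinates of $\zeta$ have zero fourth cumulant. This gives
(i). Part (ii) is the Hanson--Wright inequality for $H$, followed by
integration of the tail.

\step{Part (iii).}
Take an $n^{-\kappa-3}$-net of $\cR$ with polynomially many points. By (ii) and
a union bound, except with probability $Ce^{-cn^\epsilon}$, we have
$\|X\|^2\le2n$ and $|\cQ(A(\theta))|\le n^\epsilon\|A(\theta)\|_2$ on the net.
On this event $|\cQ(A')|\le3n\|A'\|_2$ for every $A'$. Moving $\theta$ to the
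nearest net point changes $A(\theta)$ by at most $n^{-3}$, which proves (iii).

\step{Part (iv).}
By (i), $\|H\|_2\le C$. Replace the pairs $(\zeta_k,\zeta_k^2-1)$ in
\eqref{eq:H}, one at a time, by independent centered Gaussian pairs with the
same covariance matrices. The variance stays equal to one. The expression is
affine in the $k$th pair, with coefficients independent of that pair, and the
part involving the pair has third absolute moment at most $C\|He_k\|^3$. By
Taylor's formula, the characteristic function at a fixed $s$ changes in total
by at most
\[
 C|s|^3\sum_k\|He_k\|^3\le C|s|^3\|H\|_\infty\|H\|_2^2\to0 .
\]
What remains is a linear form plus a centered quadratic form in a standard
normal vector. After a rotation it is
$\sum_k\{\lambda_k(g_k^2-1)+\kappa_kg_k\}$, with $g_k$ iid standard normal,
$|\lambda_k|\le2\|H\|_\infty$ and $\sum_k(2\lambda_k^2+\kappa_k^2)=1$. The
$k$th term has log characteristic function
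\[
 -is\lambda_k-\tfrac12\log(1-2is\lambda_k)
 -\frac{s^2\kappa_k^2}{2(1-2is\lambda_k)}
 =-\frac{s^2}2(2\lambda_k^2+\kappa_k^2)\{1+O(|s\lambda_k|)\}.
\]
The sum over $k$ tends to $-s^2/2$.\qed

\subsection{Proof of Lemma~\ref{lem:schatten}}

\step{Jensen's inequality.}
Let $\phi_j$ be an orthonormal eigenbasis of $\cB(q)$. Its eigenvalues are
$\lambda_j=\int q\,|\phi_j^*z_\omega|^2d\omega$. The measure
$|\phi_j^*z_\omega|^2d\omega$ has mass $\phi_j^*\Pi\phi_j\le1$, so
$|\lambda_j|^p\le\int|q|^p|\phi_j^*z_\omega|^2d\omega$. Summing over $j$ gives
the first claim.

\step{The density of $\mu$.}
Choose $\chi\in C_c^\infty(\R^d)$ equal to one on $\Omega$. Then
$\mathbf e_\omega=\int\widehat\chi(\omega'-\omega)\mathbf e_{\omega'}d\omega'$.
By Cauchy--Schwarz, for $y\in\mathbb C^n$,
\[
 |y^*\mathbf e_\omega|^2
 \le y^*S_0y\int\frac{|\widehat\chi(\omega'-\omega)|^2}{f_0(\omega')}\,d\omega'
 \le\frac{C\,y^*\Sigma_0y}{f_0(\omega)} .
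\]
The last step uses
$f_0(\omega)/f_0(\omega')\le C(1+\|\omega'-\omega\|)^{2\beta_0}$ and the rapid
decay of $\widehat\chi$. Taking $y=\Sigma_0^{-1}\mathbf e_\omega$ gives
$\|z_\omega\|^2\le C$. Also $\|z_\omega\|^2\le nf_0(\omega)/t_0$ and
$n=R_n^{2\beta_0}$. Therefore
\[
 \|z_\omega\|^2\le C\min\{1,(R_n/\|\omega\|)^{2\nu_0+d}\}.
\]
Substituting $\omega=R_nz$ gives $\int G^4d\mu\le CR_n^d$, because $4\tau<d$
and $4\tau<2\nu_0$. Note also that $G\ge1$. Polar coordinates give
$\int m_0^{-p}d\mu\le C_p(1+\int_1^{R_n}r^{d-1-2p}dr+R_n^{d-2p})$.\qed

\subsection{Proof of Lemma~\ref{lem:lin}}

We use Lemma~\ref{lem:schatten} throughout. Uniformly in $a\in[a_-,a_+]$,
\begin{equation}\label{eq:mult}
 q_a\asymp1,\qquad |\partial_aq_a|+|\partial_ag_a|\le C/m_0,\qquad
 |\partial_a^2q_a|\le C/m_0^2 .
\end{equation}
Also $|g_a|\le C+2\bigl|\log(\|\omega\|/R_n)\bigr|$. Hence
\begin{equation}\label{eq:G}
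 (1+|g_a|)e^{|vg_a|}\le CG\qquad\text{for }|v|\le\tau/4 .
\end{equation}

\step{Part (i).}
For $2\le p\le4$ we have $\|G\|_{L^p(\mu)}\le Cr_n^{2/p}$. If $d\ge4$, then
$\|1/m_0\|_{L^p(\mu)}\le Cb_n^{2/p}$, since this holds for $p=2$ and $1/m_0$ is
bounded. Finally, $\|\Sigma_0^{-1}\|_p\le Cn^{1/p}$. So
$\|B_j\|_p\le C\varrho_j^{2/p-1}$, and signal multipliers obey the same bound
in $L^p(\mu)$. Take $p=2$ and $p=5/2$. The bound on $\|B_a\|_\infty$ holds
because $1/m_0\le1/a_-$ and $\Pi\preceq I$.

\step{Part (ii).}
We may assume $d\le4$. The lower bound follows from $I+D=\cB(q_a)+I-\Pi$ and
$q_a\ge c$. By \eqref{eq:mult}, the multipliers of $D$ and $D'$ are
$O(1/m_0)$. This function has norm $O(\sqrt{\log n})$ in $L^2(\mu)$ and $O(1)$
in $L^{5/2}(\mu)$. The multiplier of $D'-T$ is $O(1/m_0)$ if $d\le3$ and
$O(1/m_0^2)$ if $d=4$. In each case its $L^{5/3}(\mu)$ norm is bounded.
Integrating in $a$ bounds $D-(a-a_0)T$.

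\step{Part (iii).}
On $\cN$ we have $|u|+|v|\to0$. Put $\phi=(|u|+|v|)G$ and $\psi=|a-a_0|/m_0$.
With $y=u+vg_a$,
\[
 q_ae^y-q_a-(u+vg_{a_0})=q_a(e^y-1-y)+(q_a-1)y+v(g_a-g_{a_0}).
\]
By \eqref{eq:mult} and \eqref{eq:G}, this is $O(\phi^2+\phi\psi)$. By
\eqref{eq:M}, it is the multiplier of $M-I-D-B(\bar h)$ when $d\le4$. When
$d\ge5$ we must add $q_a-1+\beta_0(a-a_0)/m_0=O(\psi^2)$.

Now $\|\phi\|_{L^4(\mu)}\le Cn^{2\epsilon}r_n^{-1/2}\le Cn^{-23\epsilon}$. The
norm $\|\psi\|_{L^4(\mu)}$ is bounded if $d\le4$, and is at most
$Cn^{2\epsilon}b_n^{-1/2}\le Cn^{-23\epsilon}$ if $d\ge5$. By Cauchy--Schwarz,
the multiplier has $L^2(\mu)$ norm at most $Cn^{-23\epsilon}$.\qed

\subsection{Proof of Lemma~\ref{lem:sep}}

\step{1. Stencils.}
Fix an integer $m>\nu_++d/2+1$. Choose distinct nodes
$y_0,y_1,\dots,y_p\in(0,1)^d$ such that interpolation at $y_1,\dots,y_p$ by
polynomials of degree less than $m$ is uniquely solvable. Let $\psi_*$ be the
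signed measure on the nodes that maps a function to its interpolation error at
$y_0$. For small $\sigma>0$, the boxes $y_i+[-\sigma,\sigma]^d$ are disjoint and
lie in $(0,1)^d$. The construction still works if each node is moved within its
box, and the weights depend continuously on the nodes. A \emph{stencil} is an
average of finitely many measures obtained in this way.

A stencil $\psi$ has bounded total variation and annihilates polynomials of
degree less than $m$. Hence $|\widehat\psi(z)|\le C\min(1,\|z\|^m)$. For two
stencils and $(\nu,\alpha)\in[\nu_-,\nu_+]\times[0,1]$, put
\[
 \Phi(\nu,\alpha)=\int(\alpha+4\pi^2\|z\|^2)^{-\nu-d/2}
 \operatorname{Re}\bigl\{\widehat\psi(z)\overline{\widehat\psi'(z)}\bigr\}\,dz.
\]
By the choice of $m$, the integrand and its first derivatives in $(\nu,\alpha)$
have a common integrable bound. If $\psi=\psi'=\psi_*$, then $\Phi$ and
$-\partial_\alpha\Phi$ are continuous and positive. As $\sigma\to0$, we have
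$\widehat\psi(z)\to\widehat\psi_*(z)$ for each $z$, uniformly over stencils. By
dominated convergence we can fix $\sigma$ so that, for all pairs of stencils,
\begin{equation}\label{eq:Phi}
 c\le\Phi\le C,\qquad c\le-\partial_\alpha\Phi\le C,\qquad
 |\partial_\nu\Phi|\le C .
\end{equation}

\step{2. Differences of the data at scale $R$.}
Let $\max(1,1/L,\sqrt{a_+})\le R\le R_n$. The cube $Q$ contains the
$N=\lfloor LR\rfloor^d\asymp R^d$ cells $(k+[0,1]^d)/R$, where
$k\in\{0,\dots,\lfloor LR\rfloor-1\}^d$. The rescaled boxes in a cell have side
$2\sigma/R\ge n^{-\gamma}$. By regularity, each cell therefore contains $2n'$
disjoint tuples of sites, with one site from each box, where $n'\ge cnR^{-d}$.

Average the interpolation error weights over the first $n'$ tuples to get
$w_k\in\R^n$, and over the other $n'$ to get $w_k'\in\R^n$. In the coordinates
$Rx-k$ these vectors are stencils $\psi_k,\psi_k'$. All $2N$ vectors have
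disjoint supports, and their squared norms are at most
$C/n'\le CR^d/n\le CR^{-2\nu_0}$. Let $W$ and $W'$ have columns $w_k$ and
$w_k'$. Since $W^\T W'=0$, the substitution $\omega=Rz$ gives
\begin{equation}\label{eq:mean}
 \tr(W^\T\Sigma_\theta W')=N\Upsilon_R(\theta),\qquad
 \Upsilon_R(\theta)=e^\eta R^{-2\nu}\Phi_R(\nu,a/R^2).
\end{equation}
Here $\Phi_R$ is the average over $k$ of the functions $\Phi$ for
$(\psi_k,\psi_k')$. It satisfies \eqref{eq:Phi}, so
$\Upsilon_R(\theta)\asymp R^{-2\nu}$.

\step{3. The differences are weakly correlated.}
Let $p_s(x)=(4\pi s)^{-d/2}e^{-\|x\|^2/4s}$ be the heat kernel. The identity
$x^{-\beta}=\Gamma(\beta)^{-1}\int_0^\infty s^{\beta-1}e^{-sx}ds$ gives
\[
 w_k^\T S_\theta w_l=\frac{e^\eta R^{-2\nu}}{\Gamma(\beta)}
 \int_0^\infty s^{\beta-1}e^{-as/R^2}H_{kl}(s)\,ds,
\]
where $H_{kl}(s)=\iint p_s(k-l+y-y')\,\psi_k(dy)\,\psi_l(dy')$. For $s\le1$,
the bound on total variation gives $|H_{kl}|\le Cs^{-d/2}e^{-c\|k-l\|^2}$. For
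$s\ge1$, Taylor's formula of order $m$ in both $y$ and $y'$ gives
$|H_{kl}|\le Cs^{-m-d/2}e^{-c\|k-l\|^2/s}$. So $\sum_l|H_{kl}|$ is at most
$Cs^{-d/2}$ in the first case and $Cs^{-m}$ in the second. Since
$d/2<\beta<m$, the absolute row sums of $W^\T S_\theta W$ are at most
$CR^{-2\nu}$. Adding the nugget,
\[
 \|W^\T\Sigma_\theta W\|_\infty\le C(R^{-2\nu}+R^{-2\nu_0}),
 \qquad\theta\in\cR,
\]
and the same holds for $W'$. With $\bar\Sigma=\Sigma_\theta+\Sigma_0$, the
matrix $\bar\Sigma^{1/2}W'W^\T\bar\Sigma^{1/2}$ thus has rank at most $N$ and
operator norm at most $C\{\Upsilon_R(\theta)+\Upsilon_R(\theta_0)\}$. By von
Neumann's inequality, for every $A$,
\begin{equation}\label{eq:vN}
 |\tr(W^\T\bar\Sigma^{1/2}A\bar\Sigma^{1/2}W')|
 \le C\{\Upsilon_R(\theta)+\Upsilon_R(\theta_0)\}\sum_{i\le N}s_i(A).
\end{equation}

\step{4. Three scales determine the parameters.}
Take $A=\bar\Sigma^{-1/2}(\Sigma_\theta-\Sigma_0)\bar\Sigma^{-1/2}$. Then
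$\sum_{i\le N}s_i(A)\le\sqrt N\rho(\theta)$, and \eqref{eq:mean} and
\eqref{eq:vN} give
\[
 \frac{|\Upsilon_R(\theta)-\Upsilon_R(\theta_0)|}
      {\Upsilon_R(\theta)+\Upsilon_R(\theta_0)}\le C\rho(\theta)R^{-d/2}.
\]
Apply this with $R=\lambda^{-j}R_n$ for $j=0,1,2$, where $\lambda>1$ is a
constant chosen below. If $\rho\le c_\lambda r_n$, the right side is at most
$1/2$. Then $d_j=\log\{\Upsilon_R(\theta)/\Upsilon_R(\theta_0)\}$ satisfies
$|d_j|\le C_\lambda\rho/r_n$. On the other hand, the mean value theorem for
$\log\Phi_R$ gives
\[
 d_j=u+\kappa_jv-\lambda^{2j}\iota_jR_n^{-2}(a-a_0),\qquad
 |\kappa_j-2j\log\lambda|\le C,\qquad c\le\iota_j\le C .
\]
These last constants come from \eqref{eq:Phi} and do not depend on $\lambda$.
We have three linear equations for $u$, $v$ and $R_n^{-2}(a-a_0)$. Their
determinant has absolute value
\[
 \bigl|\lambda^4\iota_2(\kappa_1-\kappa_0)-\lambda^2\iota_1(\kappa_2-\kappa_0)
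 +\iota_0(\kappa_2-\kappa_1)\bigr|,
\]
which is at least $1$ for a large fixed $\lambda$, because the first term
dominates. The coefficients are then bounded, so Cramer's rule gives
\eqref{eq:sep}.

\step{5. The range in dimension four.}
Differentiate \eqref{eq:mean} in $a$ at $\theta_0$, where
$\partial_a\Sigma=\Sigma_0^{1/2}T\Sigma_0^{1/2}$. By \eqref{eq:Phi}, the
derivative has absolute value at least $cNR^{-2\nu_0-2}$. So \eqref{eq:vN},
with $\theta=\theta_0$ and $A=T$, gives $\sum_{i\le N}s_i(T)\ge cR^2$.

For an integer $j$ with $C\le j\le(LR_n)^4$, choose $R=j^{1/4}/L$. Then
$N\le j$, so $j^{-1}\sum_{i\le j}s_i(T)\ge cj^{-1/2}$. Hardy's inequality gives
$\|T\|_2^2\ge c\log n$, that is, $\|B_a\|_2\ge c$.\qed

\subsection{Proof of Lemma~\ref{lem:info}}

Lemma~\ref{lem:quad}(i) gives $K\asymp J$, and Lemma~\ref{lem:lin}(i) gives
$J\preceq CI$. From now on the design is regular.

\step{1. The blocks of $J$.}
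We have $B_t=(I-\Pi)/(t_0\sqrt n)$ and $\|\Pi\|_2\le Cr_n=o(\sqrt n)$. Hence
$J_{tt}=(2t_0^2)^{-1}+o(1)$. For a signal coordinate, Cauchy--Schwarz in
$L^2(\mu)$ gives $\|B_j\|_1\le Cr_n$. Thus
$|J_{jt}|\le\|B_j\|_1\|B_t\|_\infty\le Cr_n/\sqrt n\to0$. If $d=4$ and
$j\in\{u,v\}$, then $r_n=R_n^2$, and Lemmas~\ref{lem:schatten}
and~\ref{lem:lin}(i) give
\[
 |J_{ja}|\le\|B_j\|_{5/2}\|B_a\|_{5/3}\le Cr_n^{-1/5}R_n^{2/5}/b_n=C/b_n\to0 .
\]

\step{2. The lower bound.}
Fix $h$ with $h_t=0$. Let $\theta_s$ have normalized error $sh$, with $a=a_0$
if $d\le3$. For fixed $n$, we have $\rho(\theta_s)/s\to\frac12\|B(h)\|_2$ as
$s\downarrow0$. So \eqref{eq:sep} gives $|h_u|+|h_v|\le C\|B(h)\|_2$. If
$d\ge5$, it also gives $|h_a|\le C\|B(h)\|_2$, because $r_nR_n^{-2}=b_n$. If
$d=4$, Lemma~\ref{lem:sep} gives $J_{aa}\ge c$.

Each diagonal block in Step~1 is therefore bounded below, and the entries
outside these blocks tend to zero. Hence $J\succeq cI$, and $J^{-1}$ may be
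computed block by block up to $o(1)$.

\step{3. The fourth-cumulant term.}
By Lemma~\ref{lem:quad}(i),
\[
 K_{jk}=J_{jk}+\tfrac14(\E\xi^4-3)\langle o_j,o_k\rangle,\qquad
 o_j=(y_i^\T B_jy_i)_{i\le n}.
\]
The vector $o_t$ is the diagonal of $(I-\Pi)^2/(t_0\sqrt n)$. As
$\|\Pi\|_2=o(\sqrt n)$, we get $\|o_t\|^2=t_0^{-2}+o(1)$. We show that
$o_j\to0$ for a signal coordinate $B_j=\cB(q)$.

Fix $\sigma>0$. Partition $\Omega$ into finitely many cells on each of which
$\Var\{F(x)-F(x')\}\le\sigma^2$, for every truth. Call a site crowded if its
cell contains at least $\sigma^{-2}$ sites. The number of other sites is at
most some $C_\sigma$ independent of $n$. Diagonalizing $S_0$ shows that, for
$y=\sqrt{t_0}\Sigma_0^{-1/2}x$,
\[
 y^\T\Pi y=t_0\,x^\T\Sigma_0^{-1}S_0\Sigma_0^{-1}x
 \le\min\bigl(x^\T S_0x/t_0,\ \|x\|^2\bigr).
\]
For a crowded site $i$, let $\bar e$ be the average of the basis vectors of
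the sites in its cell. Use the first bound for $x=e_i-\bar e$ and the second
for $x=\bar e$. This gives $y_i^\T\Pi y_i\le C\sigma^2$.

By Cauchy--Schwarz in $\omega$,
$(y_i^\T B_jy_i)^2\le(y_i^\T\Pi y_i)\{y_i^\T\cB(q^2)y_i\}$. Also
$\sum_iy_iy_i^\T=I-\Pi\preceq I$. Therefore
\[
 \|o_j\|^2\le C\sigma^2\tr\cB(q^2)+C_\sigma\|B_j\|_\infty^2
 \le C\sigma^2+o(1),
\]
by Lemma~\ref{lem:lin}(i). Let $\sigma\downarrow0$. We conclude that
$K=J+\kappa_4e_te_t^\T/(4t_0^4)+o(1)$. Since $J^{-1}e_t=2t_0^2e_t+o(1)$, this
gives $V=J^{-1}+\kappa_4e_te_t^\T+o(1)$. The block forms follow from Step~2 and
$2t_0^2+\kappa_4=t_0^2(\E\xi^4-1)$.\qed

\subsection{Proof of Lemma~\ref{lem:loc}}

\step{1. A good fit has small $\rho$.}
The eigenvalues $\lambda_i$ of $M(\theta)^{-1}$ lie in $(0,n^2]$, and
$\rho^2=\sum_i\{(\lambda_i-1)/(\lambda_i+1)\}^2$. Put $\Lambda=2+2\log n$ and
$\phi(\lambda)=\min(\lambda,\Lambda)-1$. For $0<\lambda\le n^2$,
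\[
 \phi(\lambda)-\log\lambda\ge\frac12\Bigl(\frac{\lambda-1}{\lambda+1}\Bigr)^2,
 \qquad
 |\phi(\lambda)|\le(\Lambda+1)\frac{|\lambda-1|}{\lambda+1}.
\]
For the first inequality, use
$\lambda-1-\log\lambda\ge(\lambda-1)^2/\{2\max(1,\lambda)\}$ if
$\lambda\le\Lambda$, and $\Lambda-1-\log\lambda\ge1$ otherwise.

Let $A(\theta)=\phi(M(\theta)^{-1})$. A $1$-Lipschitz function of symmetric
matrices is $1$-Lipschitz in $\|\cdot\|_2$. Indeed, for eigenpairs
$(\lambda_i,p_i)$ of $N$ and $(\lambda_j',p_j')$ of $N'$,
\[
 \|\phi(N)-\phi(N')\|_2^2
 =\sum_{i,j}\{\phi(\lambda_i)-\phi(\lambda_j')\}^2(p_i^\T p_j')^2
 \le\|N-N'\|_2^2.
\]
So Lemma~\ref{lem:quad}(iii) applies to $A(\theta)$. Since
$A\preceq M^{-1}-I$, on the event of that lemma we have, for all
$\theta\in\cR$,
\[
 -2\cL(M(\theta))\ge\sum_i\{\phi(\lambda_i)-\log\lambda_i\}+\cQ(A)
 \ge\tfrac12\rho^2-n^\epsilon(\Lambda+1)\rho-1 .
\]
Thus $\ell_n(\theta)\ge\ell_n(\theta_0)$ implies
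$\rho(\theta)\le Cn^\epsilon\log n$.

\step{2. Small $\rho$ implies $\theta\in\cN$.}
Let $\theta'=(\eta,\nu,a,t_0)$. As $n^\epsilon\log n=o(r_n)$, \eqref{eq:sep}
gives $\|\bar h(\theta')\|\le Cn^\epsilon\log n$. So $\theta'\in\cN$, and
Lemma~\ref{lem:lin} gives $\|M(\theta')-I\|_2\le Cn^\epsilon\log n$. Now
\[
 (t-t_0)I=(\Sigma_\theta-\Sigma_0)-\Sigma_0^{1/2}\{M(\theta')-I\}\Sigma_0^{1/2}.
\]
Multiply by $\bar\Sigma^{-1/2}$ on both sides and use
$\bar\Sigma\succeq\Sigma_0$. This yields
\[
 |t-t_0|\,\|\bar\Sigma^{-1}\|_2\le\rho(\theta)+\|M(\theta')-I\|_2
 \le Cn^\epsilon\log n .
\]
Since $\tr\bar\Sigma\le Cn$, Jensen's inequality gives
$\|\bar\Sigma^{-1}\|_2\ge c\sqrt n$. Hence
$\|\bar h(\theta)\|\le Cn^\epsilon\log n\le n^{2\epsilon}$.\qed

\subsection{Proof of Lemma~\ref{lem:exp}}

If $M\succeq cI$, then $M^{-1}AM^{-1}-A=(M^{-1}-I)AM^{-1}+A(M^{-1}-I)$ and
H\"older's inequality give
\begin{equation}\label{eq:sand}
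 \|M^{-1}AM^{-1}-A\|_p\le C\|M-I\|_{p_1}\|A\|_{p_2},\qquad
 1/p=1/p_1+1/p_2 .
\end{equation}
We apply this twice, each time with \eqref{eq:path}.

\step{1. The range alone.}
Define
\[
 \Psi(a)=\cL(I+D(a))-\tfrac12(a-a_0)\cQ(T)+\tfrac14(a-a_0)^2\|T\|_2^2 .
\]
Then $\Psi(a_0)=0$. Put $F_a=(I+D)^{-1}D'(I+D)^{-1}-T$. By \eqref{eq:path},
\[
 2\Psi'(a)=\cQ(F_a)-\tr(F_aD)-\tr[T\{D-(a-a_0)T\}].
\]
Lemma~\ref{lem:lin}(ii) and \eqref{eq:sand} with $p_1=p_2=5/2$ give
$\|F_a\|_2\le\|F_a\|_{5/3}\le C$. Both traces are bounded, by H\"older's
inequality with exponents $5/3$ and $5/2$. So $\|\Psi'(a)\|_{L^p(\PP)}\le Cp$
by Lemma~\ref{lem:quad}(ii).

Let $\cW^2=\int_{a_-}^{a_+}\Psi'(a)^2da$. Minkowski's inequality gives
$\|\cW\|_{L^p(\PP)}\le Cp$ for $p\ge2$, and hence the exponential tail.
Cauchy--Schwarz gives $|\Psi(a)-\Psi(a')|\le\cW|a-a'|^{1/2}$.

\step{2. The fast coordinates.}
Fix $\theta\in\cN$. Write $D=D(a)$, $\bar B=B(\bar h)$ and $U=M(\theta)-I-D$.
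Lemma~\ref{lem:lin} gives
\[
 \|\bar B\|_{5/2}+\|U-\bar B\|_2+\|U\|_\infty\le Cn^{-8\epsilon},\qquad
 \|\bar B\|_2+\|U\|_2+\|D\|_2\le Cn^{2\epsilon}.
\]
So $M_s=I+D+sU\succeq cI$ for $0\le s\le1$. By \eqref{eq:sand} with $p_1=2$ and
$p_2=\infty$,
\[
 \|M_s^{-1}UM_s^{-1}-\bar B\|_2\le Cn^{-6\epsilon}.
\]
The integral of this difference over $0\le s\le1$ is
$A(\theta)=(I+D)^{-1}-M(\theta)^{-1}-\bar B$, so
$\|A(\theta)\|_2\le Cn^{-6\epsilon}$. Integrating \eqref{eq:path} along $M_s$
now gives
\[
 \cL(M(\theta))-\cL(I+D)=\tfrac12\cQ(\bar B)+\tfrac12\cQ(A(\theta))
 -\tfrac12\tr(\bar BD)-\tfrac14\tr(\bar BU)+O(n^{-4\epsilon}).
\]
Here $\tr(\bar BU)=\|\bar B\|_2^2+O(n^{-6\epsilon})$, and
\[
 |\tr(\bar BD)-(a-a_0)\tr(\bar BT)|
 \le\|\bar B\|_{5/2}\|D-(a-a_0)T\|_{5/3}\le Cn^{-8\epsilon}.
\]
The formula for $A(\theta)$ defines a map on all of $\cR$ with a polynomial
Lipschitz constant. By Lemma~\ref{lem:quad}(iii),
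$\sup_\cN|\cQ(A(\theta))|\le Cn^{-5\epsilon}$ with probability at least
$1-Ce^{-cn^\epsilon}$. Finally, insert the definition of $\Psi$ and use
$B(h)=\bar B+(a-a_0)T$. We obtain, uniformly on $\cN$,
\[
 \cL(M(\theta))=\tfrac12\cQ(B(h))-\tfrac14\|B(h)\|_2^2+\Psi(a)+O(n^{-4\epsilon}),
\]
which is \eqref{eq:exp}.\qed

\end{document}
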